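\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\vspace{1cm}\noindent{\bf #1}\nopagebreak\vspace{5mm}\nopagebreak}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\begin{titlepage}

\noindent Claude. Autonomous unpublished manuscript

\vspace{2cm}

\begin{center}
{\Large MANIFEST DUALITY FOR ARBITRARY\\[2mm] LOCAL POISSON BRACKETS}

\vspace{25mm}

{\bf Abstract}
\end{center}

\vspace{1cm}

\noindent Every classical bosonic field theory with a local Poisson bracket is
reformulated using an infinite tower of canonical fields and only first class
constraints. A duality has a local generator in this tower if it acts locally on
the local observables and preserves their bracket, and otherwise it has none in
any canonical formulation. The construction is exact for constant brackets, with
Born-Infeld theory as a special case, and is a formal power series in the
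auxiliary fields in general. Electromagnetic duality in Yang-Mills theory fails
the criterion, so that no number of auxiliary fields can make it manifest.

\end{titlepage}

\noindent {\bf 1. INTRODUCTION.}

\vspace{5mm}

\noindent Three things meet in this paper: the search for local generators of
dualities, the infinite towers of gauge fields invented by McClain, Wu and Yu,
and a formula from Poisson geometry due to Karasev.

In the usual canonical variables the generator of electromagnetic duality is
non-local \cite{DT}. A second vector potential makes it local \cite{DT,SS}, but
brings second class constraints with it. These can be traded for first class
ones if infinitely many fields are admitted. This was done for chiral bosons
\cite{MWY}, for the Maxwell field \cite{MR,Berk} and for free chiral forms
\cite{DH,BK}, and similar towers have been used for particular non-abelian field
equations \cite{BH}. Bengtsson \cite{Beng} showed that the method survives the
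non-linearity of Born-Infeld theory. He left two questions open. Which other
dualities can be treated in this way, and can Yang-Mills theory be included?
Later work has concentrated on covariant actions with finitely many fields,
which now exist for general non-linear self-dual electrodynamics and chiral
forms \cite{PST,AEM} and for non-abelian chiral bosons \cite{Arv}. Each covers a
particular class of theories, and relies on an auxiliary field with a nowhere
vanishing gradient or, in Sen's approach \cite{Sen}, on an extra decoupled
sector.

Here we answer both questions. We construct a first class tower for an arbitrary
local Poisson bracket. The bracket may depend on the fields and their
derivatives, it may be degenerate, and the Jacobi identity need only hold modulo
relations among the fields. Every local symmetry of the bracket gets a local
generator, given by one formula, and no other canonical formulation can do
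better. We then show that the duality rotation of Yang-Mills theory is not such
a symmetry.

The ideas that we borrow are these. A finite dimensional Poisson manifold can be
realized locally in canonical variables by averaging a flow
\cite{Karasev,CM,CD}, and its Poisson vector fields then lift to Hamiltonian
ones \cite{WX}. Our tower may be seen as a discrete half-line version of the
Poisson sigma model, whose phase space was described by Cattaneo and Felder
\cite{CF} and which was extended to freely generated Poisson vertex algebras by
Khan and Zeng \cite{KZ}. To our knowledge the general tower, the determination
of its observables and the resulting criterion are new. We prove all that we
need, since the finite dimensional theorems do not address locality. That duality
fails for Yang-Mills theory has long been expected. It is known for
transformations of the usual variables \cite{DT} and for deformations of the
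two-potentials action \cite{BC}, and helicity violating amplitudes give a
physical reason for such failures \cite{Mont}. Our argument is independent of the
choice of fields.

Section 2 contains the definitions. Section 3 treats constant brackets, and is
mostly a rearrangement of known material. In section 4 we build a single level
of the general tower, and in section 5 we join the levels and obtain the main
theorem. Yang-Mills theory is the subject of section 6, and section 7 concludes.

\sect{2. LOCAL BRACKETS AND THEIR DUALITIES.}

\noindent We describe a theory by its local observables. Let $u^\alpha(x)$ be a
finite or countable set of real fields on ${\mathbb R}^d$. Let ${\cal V}$ be the
algebra of polynomials, or else of smooth functions, in finitely many of the
fields and their spatial derivatives. Let $I\subset{\cal V}$ be an ideal of
relations, closed under spatial differentiation, and write $\equiv$ for equality
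modulo $I$. The observables are ${\cal A}={\cal V}/I$.

We use a matrix notation. The pairing is
$\langle a,u\rangle=\int a_\alpha u^\alpha$, and a dagger is the formal adjoint.
The linearization $F'$ of a column $F$ of local functions is the differential
operator defined by $\delta F=F'\delta u$. By $\{F,G\}$ we mean the differential
operator whose kernel is $\{F^\alpha(x),G^\beta(y)\}$. A local bracket is given
by
\begin{equation}
\{u,u\}=\pi(u)=-\pi(u)^\dagger\ ,\qquad \{F,G\}=F'\,\pi\,G'^\dagger\ ,
\end{equation}
where the entries of $\pi$ are differential operators with coefficients in
${\cal V}$.

Consider a transformation $\delta u=X(u)$ with $X^\alpha\in{\cal V}$, and let
$X\cdot\pi$ be the resulting variation of the coefficients of $\pi$. We call $X$
a {\it symmetry} if it preserves the relations and the bracket:
\begin{equation}\label{sym}
r'X\equiv0\quad\mbox{for all }r\in I\ ,\qquad
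X\cdot\pi\equiv X'\pi+\pi X'^\dagger\ .
\end{equation}
The commutator $[X_1,X_2]=X_1'X_2-X_2'X_1$ of two symmetries is a symmetry. Our
only requirement on $\pi$ is that $X=\pi a$ obeys (\ref{sym}) for every test
function $a_\alpha(x)$. This says that the bracket is well defined on ${\cal A}$
and obeys the Jacobi identity there. (For $d=1$, ${\cal A}$ is then a Poisson
vertex algebra \cite{BDK}.) Time evolution is a given symmetry $T$. Usually
$T=\pi\,\delta H/\delta u$ for a local functional $H=\int h$, but we do not
insist on it. A local duality is a symmetry with $[X,T]\equiv0$.

Any countably generated algebra of local observables with a local bracket has
this form. One chooses generators, lets $I$ be the relations among them, and
antisymmetrizes any expression for their brackets. In particular the gauge
invariant polynomials of a gauge theory are included.

For electrodynamics we take
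\begin{equation}\label{em}
u=\begin{pmatrix}D\\B\end{pmatrix},\qquad \pi=\epsilon\curl\ ,\qquad
X=\epsilon u\ ,\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
with the relations $\nabla\cdot D=\nabla\cdot B=0$. The rotation $X$ is a duality
whenever $h$ is invariant under it \cite{GR}, as is the Born-Infeld density
\begin{equation}\label{BI}
h=\sqrt{1+D^2+B^2+(D\times B)^2}-1\ .
\end{equation}
Although $X$ is local, its generator $\frac12\langle u,\curl^{-1}u\rangle$ is
not.

We must also say what would count as a cure. A {\it canonical formulation}
consists of an algebra ${\cal F}$ of local functions of canonical fields, and an
ideal ${\cal J}\subset{\cal F}$ of first class constraints. There may be any
number of fields, and the functions may be formal power series in some of them.
We write $\approx$ for equality modulo ${\cal J}$. The observables of the
formulation are the elements that commute weakly with ${\cal J}$, taken modulo
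${\cal J}$. We require that there are observables $\hat u^\alpha$ such that
$f(u)\mapsto f(\hat u)$ is a bracket preserving isomorphism from ${\cal A}$ onto
the algebra of all observables.

A {\it local generator} is a sum $Q$ of integrals of elements of ${\cal F}$,
without explicit dependence on $x$, such that $\{{\cal J},Q\}\subset{\cal J}$.
The sum may be infinite, but only finitely many of its terms may have a non-zero
bracket with any given element of ${\cal F}$. We say that $Q$ generates $X$ if
$\{\hat u,Q\}\approx X(\hat u)$. The Hamiltonian must be a local generator of
$T$.

\sect{3. LOCAL DUALITY FOR CONSTANT BRACKETS.}

\noindent In this section there are finitely many fields, $\pi$ has constant
coefficients, and the relations are linear, $Ru=0$ with $R\pi=0$. Introduce
canonical pairs with $\{a_n,p_m\}=\delta_{nm}$ for $n,m\geq0$, and define
\begin{equation}\label{lin}
u_n^\pm=p_n\pm\tfrac12\pi a_n\ .
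\end{equation}
Then $\{u_n^\pm,u_n^\pm\}=\pm\pi$ and $\{u_n^+,u_n^-\}=0$. Each level carries the
original bracket and a commuting mirror image of it. We tie every mirror image to
the next level by the constraints
\begin{equation}\label{con}
\Psi_n=u_n^+-u_{n-1}^-\approx0\quad(n\geq1)\ ,\qquad Ru_0^+\approx0\ .
\end{equation}
They commute with each other and with $u_0^+$, and hence with the Hamiltonian
$H=\int h(u_0^+)$. If $X$ is a constant matrix with $X\pi+\pi X^\dagger=0$, the
functional
\begin{equation}\label{Qlin}
Q=-\sum_{n=0}^\infty\langle a_n,Xp_n\rangle
\end{equation}
generates $\delta u_n^\pm=Xu_n^\pm$.

To make all sums finite, let the phase space consist of rapidly decreasing fields
with only finitely many non-zero levels, as in \cite{Beng}, and use gauge
parameters of the same kind. Put $A_n=\sum_{m\geq n}a_m$. The general solution of
the constraints is
\begin{equation}
u_n^+=\pi A_n\ ,\qquad p_n=\tfrac12\pi(A_n+A_{n+1})\ .
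\end{equation}
The constraint $\Psi_n$ shifts $A_n$ arbitrarily and leaves the other $A_m$ alone,
while $Ru_0^+$ generates $\delta A_0=R^\dagger\lambda$. The kinetic term
telescopes,
\begin{equation}
\sum_n\langle p_n,\dot a_n\rangle=\tfrac12\langle\pi A_0,\dot A_0\rangle
+\frac{d}{dt}\sum_n\tfrac12\langle A_n,\pi A_{n+1}\rangle\ .
\end{equation}
The tower therefore reduces exactly to the action
\begin{equation}
S=\int dt\left(\tfrac12\langle\pi A_0,\dot A_0\rangle-\int h(\pi A_0)\right).
\end{equation}
For the data (\ref{em}) this is the two-potentials action \cite{DT,SS}, with an
arbitrary $h$.

Up to signs and normalizations, (\ref{con}) and (\ref{Qlin}) are then the
constraints and the generator of \cite{Beng}. For the density (\ref{BI}) the
Hamiltonian used there is weakly equal to ours. Since ours involves one level
only, the bracket of two energy densities is inherited directly from the original
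theory, and Poincar\'e invariance needs no argument about convergence. Chiral
$2k$-forms are obtained in the same way from $\pi=\star d$ in $4k+1$ space
dimensions.

What made this work is the splitting (\ref{lin}). We now look for its analogue
when $\pi$ depends on the fields.

\sect{4. ONE LEVEL OF THE GENERAL TOWER.}

\noindent We return to the general setting of section 2 and introduce new fields
$a_\alpha(x)$. We work with formal series in $a$ whose part of any given degree in
each of the $a_\alpha$ is a differential polynomial in $a$, with coefficients in
${\cal V}$. The sign $\equiv$ now means equality up to a series with coefficients
in $I$. Infinitely many fields cause no trouble in the matrix products below. At
any given degree, a linearization with respect to $u$ or $p$ has finitely many
non-zero entries in each row, and this makes the sums finite.

Define $\phi_\tau$, as a series in $a$ with coefficients depending on a field
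$u^-$, by
\begin{equation}\label{flow}
\frac{d\phi_\tau}{d\tau}=\pi(\phi_\tau)\,a\ ,\qquad\phi_0=u^-\ .
\end{equation}
Iteration shows that each order in $a$ is local, and polynomial in $\tau$. For
$f\in{\cal V}$ we have $f(\phi_\tau)=e^{\tau V}f$, where $V$ is the derivation
with $Vf=f'\pi a$ and $Va=0$. Since $r'\pi\equiv0$ for $r\in I$, the automorphism
$e^{\tau V}$ preserves congruences. Thus $r(\phi_\tau)\equiv0$, and the meaning of
$\equiv$ is the same whichever $\phi_\tau$ is used as the independent field.

Following Karasev \cite{Karasev} we set
\begin{equation}\label{p}
u^+=\phi_1\ ,\qquad p=\int_0^1\phi_\tau\,d\tau\ .
\end{equation}
As $p=u^-+O(a)$, we can solve for $u^\pm$ as series in $a$ whose coefficients are
local functions of $p$. We declare $a$ and $p$ to be canonical. With subscripts
denoting linearizations, this means that
\begin{equation}\label{can}
\{F,G\}=F_aG_p^\dagger-F_pG_a^\dagger\ .
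\end{equation}

To compute the brackets of $u^\pm$, write $\pi_\tau=\pi(\phi_\tau)$ and let
$K_\tau$ be the linearization of $\pi(u)a$ with respect to $u$, evaluated at
$\phi_\tau$. Define
\begin{equation}
\frac{dM_\tau}{d\tau}=K_\tau M_\tau\ ,\quad M_0=1\ ,\qquad
N_\tau=\int_0^\tau M_\sigma\,d\sigma\ .
\end{equation}
The operators $M_\tau$ and $N=N_1$ have the form $1+O(a)$, so they have inverses
that are differential operators at each order. We abbreviate $M_1$ to $M$. The
Jacobi identity, that is (\ref{sym}) for $X=\pi a$, gives
$d\pi_\tau/d\tau\equiv K_\tau\pi_\tau+\pi_\tau K_\tau^\dagger$. The operator
$M_\tau\pi_0M_\tau^\dagger$ obeys the same equation with the same initial value.
Since $K_\tau=O(a)$, induction on the order in $a$ shows that
\begin{equation}\label{push}
\pi_\tau\equiv M_\tau\pi_0M_\tau^\dagger\ .
\end{equation}
Now vary (\ref{flow}), without restricting $\delta u^-$ or $\delta a$:
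\begin{equation}\label{var}
\delta\phi_\tau=M_\tau\Big(\delta u^-+\int_0^\tau M_\sigma^{-1}\pi_\sigma\,
\delta a\,d\sigma\Big)\equiv M_\tau\big(\delta u^-+\pi_0N_\tau^\dagger\,
\delta a\big)\ .
\end{equation}
Integration over $\tau$ gives $\delta p\equiv N\delta u^-+W\delta a$, where
\begin{equation}\label{W}
W=\int_0^1M_\tau\pi_0N_\tau^\dagger\,d\tau\ ,\qquad
W-W^\dagger=\int_0^1\frac{d}{d\tau}\big(N_\tau\pi_0N_\tau^\dagger\big)d\tau
=N\pi_0N^\dagger\ .
\end{equation}
From (\ref{var}) and (\ref{W}) we find
\begin{equation}
\delta u^-\equiv N^{-1}(\delta p-W\delta a)\ ,\qquad
\delta u^+\equiv MN^{-1}(\delta p-W^\dagger\delta a)\ .
\end{equation}
We insert these linearizations in (\ref{can}), and use (\ref{push}) and
(\ref{W}) once more. The result is
\begin{equation}\label{split}
\{u^+,u^+\}\equiv\pi(u^+)\ ,\qquad\{u^-,u^-\}\equiv-\pi(u^-)\ ,\qquad
\{u^+,u^-\}\equiv0\ ,
\end{equation}
\begin{equation}\label{ua}
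\{u^+,a\}\equiv-MN^{-1}\ ,\qquad\{u^-,a\}\equiv-N^{-1}\ .
\end{equation}
This is the splitting that we wanted.

Next let $X$ be any symmetry, and define the local functional
\begin{equation}\label{q}
q_X=-\int_0^1\langle a,X(\phi_\tau)\rangle\,d\tau\ .
\end{equation}
To find what it generates, put
\begin{equation}
Y_\tau=M_\tau^{-1}X(\phi_\tau)\ ,\qquad
b_\tau=M_\tau^\dagger X'(\phi_\tau)^\dagger a\ ,\qquad
b=\int_0^1b_\tau\,d\tau\ .
\end{equation}
We have $K_\tau X=(X\cdot\pi)a$, so (\ref{sym}) and (\ref{push}) give
\begin{equation}\label{Y}
\frac{dY_\tau}{d\tau}=M_\tau^{-1}\big(X'\pi_\tau a-K_\tau X\big)
\equiv-M_\tau^{-1}\pi_\tau X'^\dagger a\equiv-\pi_0b_\tau\ .
\end{equation}
With (\ref{var}), the variation of $q_X$ becomes
\begin{align}
-\delta q_X&\equiv\int_0^1\Big(\langle\delta a,M_\tau Y_\tau\rangle
+\langle b_\tau,\delta u^-+\pi_0N_\tau^\dagger\delta a\rangle\Big)d\tau
\nonumber\\
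&\equiv\langle b,\delta u^-\rangle+\int_0^1\Big\langle\delta a,
\frac{d}{d\tau}(N_\tau Y_\tau)\Big\rangle d\tau
=\langle b,\delta u^-\rangle+\langle\delta a,NY_1\rangle\ .
\end{align}
Hence $\{F,q_X\}\equiv-\{F,u^-\}b-\{F,a\}NY_1$ for any $F$. By (\ref{split}) and
(\ref{ua}) this is $MY_1$ for $F=u^+$. For $F=u^-$ it is $\pi_0b+Y_1$, which is
congruent to $Y_0$ by (\ref{Y}). Therefore
\begin{equation}\label{gen}
\{u^\pm,q_X\}\equiv X(u^\pm)\ .
\end{equation}
In particular the bracket with $q_X$ preserves congruences.

These generators obey the algebra of the symmetries. To see this let
$\Delta=\{q_{X_1},q_{X_2}\}-q_{[X_1,X_2]}$. By (\ref{gen}) and the Jacobi identity
for (\ref{can}) we have $\{u^+,\Delta\}\equiv0$. If $\Delta$ is regarded as a
functional of $u^-$ and $a$, then (\ref{split}) and (\ref{ua}) turn this into
$MN^{-1}\,\delta\Delta/\delta a\equiv0$. So $\delta\Delta/\delta a\equiv0$. Now
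$\Delta$ has no term independent of $a$, because every $q_X$ is $O(a)$, and its
part of degree $m\geq1$ is
$\Delta_m=\frac1m\langle a,\delta\Delta_m/\delta a\rangle$. It follows that
\begin{equation}\label{alg}
\{q_{X_1},q_{X_2}\}\equiv q_{[X_1,X_2]}\ .
\end{equation}

\sect{5. LOCAL DUALITY IN THE GENERAL CASE.}

\noindent We take one copy $(a_n,p_n)$ of this system for each $n\geq0$. The
algebra ${\cal F}$ consists of the series in the $a_n$, with coefficients local in
the $p_n$, that involve only finitely many levels. The constraints are
\begin{equation}\label{gcon}
\Psi_n=u_n^+-u_{n-1}^-\approx0\quad(n\geq1)\ ,\qquad
r(u_0^+)\approx0\quad(r\in I)\ .
\end{equation}
Let us spell out the ideal ${\cal J}$. On each level we may use $u_n^+$ and $a_n$
as independent fields. After a triangular change of variables, a function of the
levels $0,\dots,L$ is then a function of
\begin{equation}
u_0^+\ ,\qquad\Psi_1,\dots,\Psi_L\ ,\qquad a_0,\dots,a_L\ .
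\end{equation}
It belongs to ${\cal J}$ if, when the $\Psi_n$ are set to zero, all its
coefficients lie in $I$. By Taylor's formula this is the ideal generated, order by
order in the $a_n$, by the constraints (\ref{gcon}) and their spatial derivatives.
When the $\Psi_n$ vanish, each $u_n^\pm$ is obtained from $u_0^+$ by a finite
sequence of flows (\ref{flow}), and these preserve the relations. Hence
$r(u_n^\pm)\approx0$, and every congruence of section 4 holds weakly on every
level.

The constraints are first class. Indeed (\ref{split}) gives
\begin{equation}
\{\Psi_n,\Psi_n\}\approx\pi(u_n^+)-\pi(u_{n-1}^-)\approx0\ ,\qquad
\{\Psi_n,\Psi_{n+1}\}=-\{u_n^+,u_n^-\}\approx0\ ,
\end{equation}
and more distant $\Psi_n$ have no level in common. Moreover
\begin{equation}\label{obs}
\{u_0^+,\Psi_n\}\approx0\ ,\qquad
\{u_0^+,r(u_0^+)\}\approx\pi\,r'^\dagger\approx0\ ,
\end{equation}
which takes care of the remaining brackets.

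Equation (\ref{obs}) also shows that $f(u_0^+)$ is an observable for every
$f\in{\cal V}$. It vanishes weakly exactly when $f\in I$, and by (\ref{split})
these observables have the brackets of ${\cal A}$. We must show that there are no
others. Any observable is weakly equal to a series $f$ in $a_0,\dots,a_L$, for
some $L$, with coefficients depending on $u_0^+$ only. Since
$\{u_0^+,u_L^-\}\approx0$, equation (\ref{ua}) gives
\begin{equation}
0\approx\{f,\Psi_{L+1}\}=-\{f,u_L^-\}\approx-f_{a_L}(N_L^\dagger)^{-1}\ ,
\end{equation}
where $N_L$ now means the operator $N$ on level $L$. Thus $f_{a_L}\approx0$. Every
term that contains $a_L$ has its coefficient in $I$, and can be dropped. Repeating
the argument we remove $a_{L-1},\dots,a_0$ in turn, and are left with a function
of $u_0^+$. This is the step that uses the infinity of the tower: the constraint
$\Psi_{L+1}$ has to be there for every $L$.

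For a symmetry $X$ we define
\begin{equation}\label{Q}
Q_X=\sum_{n=0}^\infty q_X^{(n)}
=-\sum_{n=0}^\infty\int_0^1\langle a_n,X(\phi^{(n)}_\tau)\rangle\,d\tau\ .
\end{equation}
Only finitely many terms act on any element of ${\cal F}$. By (\ref{gen}),
\begin{equation}
\{\Psi_n,Q_X\}\approx X(u_n^+)-X(u_{n-1}^-)\approx0\ ,\qquad
\{r(u_0^+),Q_X\}\approx r'X\approx0\ ,
\end{equation}
and $\{u_0^+,Q_X\}\approx X(u_0^+)$. So $Q_X$ is a local generator of $X$. For the
Hamiltonian we may take $Q_T$. If the theory has a local energy density we may
equally take $\int h(u_0^+)$. Then all bracket relations among densities,
including those that express Poincar\'e invariance, carry over because the
algebras of observables are isomorphic.

It remains to see that no formulation can do more. Let $Q$ be a local generator in
any canonical formulation. The map $\delta=\{\,\cdot\,,Q\}$ is a derivation of
${\cal F}$ that commutes with spatial derivatives and preserves ${\cal J}$. By the
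Jacobi identity it also preserves brackets. If $f$ is an observable and
$j\in{\cal J}$, then $\{\delta f,j\}=\delta\{f,j\}-\{f,\delta j\}\approx0$, so
$\delta f$ is an observable. Hence $\delta\hat u\approx X(\hat u)$ for some
$X^\alpha\in{\cal V}$. Applying $\delta$ to $r(\hat u)\approx0$ and to
$\{\hat u,\hat u\}\approx\pi(\hat u)$ we obtain the two conditions (\ref{sym}).
We have proved the following.

\vspace{3mm}

\noindent {\bf Theorem.} {\it For every theory of the kind defined in section 2,
the tower with the constraints (\ref{gcon}) is a canonical formulation, with
$\hat u=u_0^+$. Every symmetry $X$ has the local generator (\ref{Q}), and
\begin{equation}
\{Q_{X_1},Q_{X_2}\}\approx Q_{[X_1,X_2]}
\end{equation}
holds level by level. In particular $Q_X$ is conserved when $X$ commutes with time
evolution. Conversely, every local generator in every canonical formulation of the
theory generates a symmetry.}

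\vspace{3mm}

We mention three cases that go beyond section 3. First, for any constant bracket
the flow is $\phi_\tau=p+(\tau-\frac12)\pi a$, and we recover (\ref{lin}). Each
term of (\ref{Q}) is then an ordinary local functional even when $X$ is
non-linear. This covers the non-compact dualities of Gaillard and Zumino
\cite{GZ}, with the scalars and their momenta included among the $u^\alpha$.

Second, in linearized gravity we may take $u$ to be the electric and magnetic
parts of the Weyl tensor, with the relations that they are traceless and
transverse. Up to normalization $\pi=\epsilon\,C$, where $C$ is the self-adjoint
linearized Cotton operator \cite{BHH}, and $T=\epsilon\curl u$ with the
symmetrized curl. Both $T$ and $X=\epsilon u$ are symmetries, since $C$ commutes
with the curl. The energy is a non-local functional of $u$, and yet the tower has
a local Hamiltonian as well as a local duality generator.

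Third, let $d=1$ and $\pi(u)a=\partial a+[u,a]$, for a Lie algebra with a
non-degenerate invariant inner product. With $z=[a,\,\cdot\,]$ and $g=e^a$,
equations (\ref{flow}) and (\ref{p}) give
\begin{equation}
u^+=g^{-1}u^-g+g^{-1}\partial g\ ,\qquad
p=\frac{1-e^{-z}}{z}\,u^-+\frac{e^{-z}-1+z}{z^2}\,\partial a\ .
\end{equation}
The series for $u^\pm$ converge for small $a$, and $u^\pm$ are the two commuting
currents of a Wess-Zumino-Witten phase space. For a Drinfeld double this bracket
is the one shared by a pair of Poisson-Lie dual sigma models \cite{KS}. The tower
is a first class formulation of it that favours neither member of the pair.

\sect{6. THE YANG-MILLS CASE.}

\noindent It was observed in \cite{Beng} that the constraint algebra fails to
close if the abelian tower is copied for a non-abelian gauge group. The theorem
removes that difficulty, since it applies to the algebra ${\cal A}$ of gauge
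invariant polynomials in $E$, $B$ and their covariant derivatives, taken modulo
those that vanish when Gauss' law holds. The only question is whether ${\cal A}$
has a duality to be generated.

Let the gauge algebra be compact and non-abelian, with totally antisymmetric
structure constants $f^{abc}$, and let the coupling be $\kappa\neq0$. In the
temporal gauge
\begin{equation}
\dot A=E\ ,\qquad\dot B={\cal D}\times E\ ,\qquad\dot E=-{\cal D}\times B\ ,
\end{equation}
where $({\cal D}\times V)^a=\nabla\times V^a+\kappa f^{abc}A^b\times V^c$. Scale
invariance grades ${\cal A}$ by dimension. The fields $E$ and $B$ have dimension
2, and each derivative in space or time adds 1.

Let $\delta_0$ be the substitution $\delta_0E=-B$, $\delta_0B=E$, applied to an
expression without touching its covariant derivatives. We say that a linear map
$\delta$ on ${\cal A}$ {\it extends the duality rotation} if, on any invariant
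expression with $k$ factors of $E$ and $B$, it agrees with $\delta_0$ up to terms
with more than $k$ factors. These corrections are otherwise arbitrary, and may
even form an infinite series in the dimension. We will show that no such map
commutes with the space and time derivatives.

Consider the non-abelian version of Lipkin's zilch \cite{Lip} and its flux, with
colour indices summed:
\begin{equation}
Z=E\cdot{\cal D}\times E+B\cdot{\cal D}\times B\ ,\qquad
G=B\times({\cal D}\times E)-E\times({\cal D}\times B)\ .
\end{equation}
For $V=E$ or $V=B$ we have
\begin{equation}
\partial_t(V\cdot{\cal D}\times V)=2\dot V\cdot{\cal D}\times V
-\nabla\cdot(V\times\dot V)+\kappa f^{abc}E^a\cdot V^b\times V^c\ .
\end{equation}
When the two cases are added, the first terms on the right cancel by the field
equations. What remains is an identity in ${\cal A}$,
\begin{equation}\label{zilch}
\partial_tZ+\nabla\cdot G=\kappa\,\Theta\ ,\qquad
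\Theta=f^{abc}E^a\cdot(E^b\times E^c+B^b\times B^c)\ .
\end{equation}
By direct substitution,
\begin{equation}
\delta_0Z=0\ ,\qquad\delta_0G=0\ ,\qquad
\delta_0\Theta=-f^{abc}B^a\cdot(E^b\times E^c+B^b\times B^c)\ .
\end{equation}

Suppose that $\delta$ extends the duality rotation and commutes with the
derivatives, and apply it to (\ref{zilch}). Both $\delta Z$ and $\delta G$ consist
of terms with at least three factors, and so of dimension at least 6. The left
hand side therefore contains only dimensions 7 and higher. On the right hand side
$\delta\Theta$ differs from $\delta_0\Theta$ by terms with at least four factors,
of dimension at least 8. The part of dimension 6 thus says that
$\delta_0\Theta=0$ in ${\cal A}$.

But this is false. Label the colours so that $f^{123}\neq0$. Take $E=0$, which
solves Gauss' law, and $A^a=\frac12\,e_a\times x$ for $a=1,2,3$, where the $e_a$
are the Cartesian unit vectors and the other colours vanish. At the origin
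$B^a=e_a$, so that $\delta_0\Theta=-6f^{123}\neq0$ there.

A conserved local generator in any canonical formulation acts on ${\cal A}$ and
commutes with the space and time derivatives. We conclude that {\it no canonical
formulation of Yang-Mills theory, with finitely or infinitely many fields, has a
conserved local generator that extends the duality rotation.}

\sect{7. CONCLUSION.}

\noindent The Born-Infeld tower is one instance of a construction that works for
every local Poisson bracket. A continuous duality can be given a local generator,
with canonical brackets and only first class constraints, if and only if it acts
as a local symmetry of the algebra of local observables. One tower serves for all
such dualities at once. The duality rotation of Yang-Mills theory is not among
them.

For a general bracket our formulas are formal series in the auxiliary fields, and
the equivalence is proved for local observables. We have established the exact
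equivalence of phase spaces only in the setting of section 3. The treatment is
classical and Hamiltonian, so Lorentz invariance is inherited but is not manifest.
It would be interesting to know for which field dependent brackets the tower can
be quantized.

\end{document}
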